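\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\la}{\langle}
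\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\title{Universality of Spherical Spin Glasses via Block Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Sawhney--Sellke universality theorem for spherical spin glasses, with the same moment assumptions, a polynomial rate, and uniformity in the temperature. We cut the sphere into cells that are invariant under rotations of small blocks of coordinates, so that one estimate on each cell gives the upper and lower bounds together. We also recover their tensor version of the Bai--Yin law.
\end{abstract}

\maketitle

\section{Introduction}

Sawhney and Sellke \cite{SS24} showed that, to leading order, the free energy of a spherical mixed $p$-spin model does not depend on the law of the disorder. We give a simpler proof, whose only non-elementary input is Talagrand's concentration inequality for convex functions.

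\subsection{Statement of results}
Fix an integer $P\ge1$ and constants $\gamma_1,\dots,\gamma_P\ge0$. For $1\le p\le P$, let $\cE_p$ be the collection of multisets $e=\{i_1,\dots,i_p\}$ with elements in $[N]$. Let $m_e\in[1,p!]$ be the number of distinct orderings of $e$.

\begin{definition}
A \emph{disorder} is a family $J=(J_e)$ of independent random variables, indexed by $\cE_1\cup\dots\cup\cE_P$, with $\E J_e=0$ and $\E J_e^2=1/m_e$. It satisfies \emph{$(C,\eps)$-moment bounds} if
\[
\E|J_e|^{2p+\eps}\le C\qquad\text{for all }1\le p\le P\text{ and }e\in\cE_p.
\]
We write $G$ for the Gaussian disorder, and $J^{(p)}$ for the symmetric $p$-tensor whose $(i_1,\dots,i_p)$ entry is $J_{\{i_1,\dots,i_p\}}$.
\end{definition}

Let $\cS_N$ and $\cB_N$ be the sphere and the closed ball of radius $\sqrt N$ in $\R^N$, and let $\mu_N$ be the uniform probability measure on $\cS_N$.

\begin{definition}
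The Hamiltonian is the polynomial
\[
H(\sigma)=\sum_{p=1}^P\frac{\gamma_p}{N^{(p-1)/2}}\la J^{(p)},\sigma^{\otimes p}\ra=\sum_eJ_ea_e(\sigma),
\qquad
a_e(\sigma):=\frac{\gamma_pm_e}{N^{(p-1)/2}}\,\sigma_{i_1}\cdots\sigma_{i_p}.
\]
For $0<\beta<\infty$ the free energy is
\[
F_\beta(J)=\frac1\beta\log\int e^{\beta H(\sigma)}\de\mu_N(\sigma).
\]
At the endpoints we take the limits $F_0(J)=\int H\de\mu_N$ and $F_\infty(J)=\GS(J)=\max_{\cS_N}H$.
\end{definition}

Every disorder gives the same covariance: for $\sigma,\sigma'\in\R^N$,
\begin{equation}\label{eq:cov}
\E[H(\sigma)H(\sigma')]=N\xi\big(\la\sigma,\sigma'\ra/N\big),\qquad \xi(t):=\sum_{p=1}^P\gamma_p^2t^p.
\end{equation}

The limit of $\E F_\beta(G)/N$ is given by the formula of Crisanti and Sommers \cite{CS92}, proved in \cite{Tal06,Che13}; see \cite{CS17} for $\beta=\infty$. For Ising spins, universality in the interactions of order $p\ge2$ follows from Lindeberg's exchange method or a related interpolation \cite{Tal02,CH06,Cha05}. On the sphere this method does not apply directly, because a few coordinates can carry a constant fraction of the norm. This obstacle was overcome in \cite{SS24}, whose main result is the following, stated here with an explicit exponent.

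\begin{theorem}[{\cite[Theorem 1.4]{SS24}}]\label{thm:main}
Let $\eps\in(0,1)$ and $C\ge1$, and set $c=\eps/(200P)$. If $N$ is large enough in terms of $P,(\gamma_p),C,\eps$, then every disorder $J$ with $(C,\eps)$-moment bounds satisfies
\[
\E\big|F_\beta(J)-\E F_\beta(G)\big|\le N^{1-c}\qquad\text{for all }\beta\in[0,\infty].
\]
\end{theorem}

For identically distributed entries one can take $\eps=0$. The next statement extends the theorem of Bai and Yin \cite{BY88} on the top eigenvalue of a Wigner matrix. For matrices, the tail condition in part (b) is that of Lee and Yin \cite{LY14}.

\begin{theorem}[{\cite[Theorem 1.5 and Proposition 1.6]{SS24}}]\label{thm:iid}
Let $\rho_1,\dots,\rho_P$ be laws with mean $0$ and variance $1$. For each multiset $e$ of $p\le P$ positive integers, independently sample $J_e$ so that $\sqrt{m_e}J_e\sim\rho_p$. Use the same variables for all $N$.
\begin{enumerate}[(a)]
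\item If each $\rho_p$ has a finite $2p$-th moment, then $(F_\beta(J)-\E F_\beta(G))/N\to0$ almost surely for every $\beta\in[0,\infty]$. If the hypothesis fails for some $p$ with $\gamma_p>0$, then $\limsup_N\GS(J)/N=\infty$ almost surely.
\item If $\lim_{t\to\infty}t^{2p}\rho_p(|x|\ge t)=0$ for each $p$, then the same convergence holds in probability. If the hypothesis fails for some $p$ with $\gamma_p>0$, then $\limsup_N\bbP[\GS(J)\ge AN]>0$ for every $A>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:trunc}--\ref{sec:finish}, and Theorem~\ref{thm:iid} in Section~\ref{sec:iid}. We do not revisit the other models treated in \cite[Section 7]{SS24}. In later work, Kim \cite{Kim26} adapted the argument of \cite{SS24} to study heavier tails, and Ali et al.\ \cite{ABC26} used a related separation of large coordinates for the Hopfield model, where universality can fail.

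\subsection{Proof outline}
We keep the overall plan of \cite{SS24}. One truncates the disorder and splits the sphere into $e^{o(N)}$ pieces, on each of which the large coordinates are frozen. By concentration, it is enough to understand the expected free energy of each piece. Lindeberg's method replaces the terms of degree at least two in the unfrozen coordinates by Gaussian ones. What is left is a non-Gaussian external field, which has to be handled by rotational symmetry.

The simplification comes from the choice of pieces. Those of \cite{SS24} are cut out by bounds on individual coordinates, which rotations do not preserve. Each piece must therefore be enlarged to a full subsphere, and this gives only an upper bound. The proof then needs a comparison of densities, an averaging argument to pass from subspheres back to $\cS_N$, and a separate lower bound through delocalization of the Gibbs measure \cite[Lemma 3.2, Corollary 6.1, Lemma 5.1]{SS24}.

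We instead group the coordinates into blocks of size about $k=N^{1/15}$, and freeze the \emph{blocks of large Euclidean norm}. Each resulting cell is exactly invariant under rotations inside every unfrozen block. After the Lindeberg step, its expected free energy depends on the external field only through the norms of the field on these blocks, and these norms obey the law of large numbers. This gives a two-sided estimate on every cell (Lemma~\ref{lem:cell}), and none of the three arguments above is needed.

We also truncate at a single level, in place of the four ranges of \cite[Section 2]{SS24}. The remainder is bounded directly in expectation, so the rate in Theorem~\ref{thm:main} requires no further argument.

\subsection{Notation and concentration}
We write $f\ll g$ or $f=O(g)$ if $|f|$ is at most a constant times $g$. Constants may depend on $P,(\gamma_p),C,\eps$, and in Section~\ref{sec:iid} on $(\rho_p)$, but never on $N$ or $\beta$. We take $N$ large in terms of the same data, and set
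\[
M=N^{1/60},\qquad k=\lfloor N^{1/15}\rfloor.
\]
A disorder is \emph{bounded} if $|J_e|\le4M$ for all $e$. For a $p$-tensor $Y$, we write $\|Y\|_2$ for the Euclidean norm of its entries, and $\|Y\|_\op$ for the maximum of $|\la Y,x^1\otimes\dots\otimes x^p\ra|$ over unit vectors $x^1,\dots,x^p$.

For a probability measure $\nu$ and a bounded function $h$, let $\cF_\beta(h;\nu)=\beta^{-1}\log\int e^{\beta h}\de\nu$, extended to $\beta\in\{0,\infty\}$ by limits. It is nondecreasing in $\beta$ and convex in $h$, and
\begin{equation}\label{eq:contract}
|\cF_\beta(h;\nu)-\cF_\beta(h';\nu)|\le\|h-h'\|_{L^\infty(\nu)}.
\end{equation}

\begin{theorem}[{Talagrand \cite{Tal96}; see \cite[Theorem 2.1.13]{Tao12}}]\label{thm:tal}
There is an absolute constant $C_0$ with the following property. If $X\in[-b,b]^n$ has independent coordinates and $f:\R^n\to\R$ is convex and $L$-Lipschitz, then for all $t>0$,
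\[
\bbP\big[|f(X)-\E f(X)|>tbL\big]\le C_0e^{-t^2/C_0}.
\]
\end{theorem}

On $\cB_N$ we have $\sum_ea_e(\sigma)^2\le P!\,\xi(1)N$. So for any probability measure $\nu$ on $\cB_N$, the convex map $J\mapsto\cF_\beta(H;\nu)$ is $O(\sqrt N)$-Lipschitz by \eqref{eq:contract}. Hence there is a constant $C_1$ such that, for bounded disorder,
\begin{equation}\label{eq:conc}
\bbP\big[|\cF_\beta(H;\nu)-\E\cF_\beta(H;\nu)|>tM\sqrt N\big]\le C_1e^{-t^2/C_1}.
\end{equation}

\section{Truncation of the disorder}\label{sec:trunc}

We first bound the norm of a random tensor whose entries have small variance. The method, which balances the entropy of sparse vectors against their variance, is not new: see \cite{Lat05,NDT15} and \cite[Lemma 2.6]{SS24}. Sharper estimates of this kind appear in \cite{Boe24,LP26,LL26}. We can afford to lose logarithms, which keeps the proof short.

\begin{lemma}\label{lem:norm}
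Let $1\le p\le P$. Let $Y$ be a symmetric $p$-tensor whose entries $(Y_e)_{e\in\cE_p}$ are independent and centered, with variance at most $\delta$. Then for every $K>0$,
\[
\E\|Y\|_\op\ll(\log N)^{2P}\Big(N\delta+K^2+\sum_{e\in\cE_p}\E\big[Y_e^2\one_{|Y_e|>K}\big]\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the largest Euclidean norm of a \emph{row} $(Y_{i_1,\dots,i_{p-1},j})_{j\in[N]}$. We compare $\|Y\|_\op$ with $R$ and then bound $R$. Let $Z_e=\theta_eY_e$, where the $\theta_e$ are independent uniform signs. Symmetrization gives $\E\|Y\|_\op\le2\,\E\|Z\|_\op$.

Call a unit vector \emph{flat} if its nonzero coordinates all have the same absolute value. Let $x$ be a unit vector with ordered absolute values $x_1^*\ge\dots\ge x_N^*\ge x_{N+1}^*=0$. Then $x=\sum_s\sqrt s\,(x_s^*-x_{s+1}^*)u_s$, where $u_s$ is the flat vector carrying the signs of $x$ on its $s$ largest coordinates. The coefficients are nonnegative, and their sum is $\sum_sx_s^*(\sqrt s-\sqrt{s-1})\le(\sum_{s\le N}1/s)^{1/2}$. Therefore
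\[
\|Z\|_\op\le(1+\log N)^{p/2}D,\qquad D:=\max_{u^1,\dots,u^p\text{ flat}}|\la Z,u^1\otimes\dots\otimes u^p\ra|.
\]
There are at most $(2N+1)^{ps}$ flat tuples whose largest support has size $s$. Fix one, and assume by symmetry that $u^p$ has the largest support. Given $Y$, the quantity $\la Z,u^1\otimes\dots\otimes u^p\ra$ is a linear form in the signs $\theta_e$. By Cauchy--Schwarz, its squared coefficients sum to at most
\[
p!\sum_{i_1,\dots,i_p}Y_{i_1,\dots,i_p}^2(u^1_{i_1})^2\cdots(u^p_{i_p})^2\le\frac{p!\,R^2}{s}.
\]
For $t^2\ge4p\cdot p!\log(2N+1)$, Hoeffding's inequality and a union bound give
\[
\bbP[D>tR\mid Y]\le\sum_{s\ge1}2(2N+1)^{ps}e^{-st^2/(2\cdot p!)}\le4e^{-t^2/(4\cdot p!)}.
\]
Thus $\E D\ll\sqrt{\log N}\,\E R$, and so $\E\|Y\|_\op\ll(\log N)^{(p+1)/2}\,\E R$.

For a row $r$, let $\Sigma_r$ be the sum of $Y_e^2\one_{|Y_e|\le K}$ over its $N$ independent entries. Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(\Sigma_r/K^2)\le\exp(2N\delta/K^2)$. By Jensen's inequality,
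\[
\E\max_r\Sigma_r\le K^2\log\sum_r\E\exp(\Sigma_r/K^2)\le pK^2\log N+2N\delta.
\]
The lemma follows because $R^2\le\max_r\Sigma_r+\sum_eY_e^2\one_{|Y_e|>K}$.
\end{proof}

Let $J$ be a disorder and put $\delta_e=\E[J_e^2\one_{|J_e|>M}]$. In the setting of either theorem, $\max_e\delta_e\to0$. We truncate, recenter and rescale:
\[
J_e'=J_e\one_{|J_e|\le M}-\E[J_e\one_{|J_e|\le M}],\qquad
\wt J_e=\frac{\|J_e\|_{L^2}}{\|J'_e\|_{L^2}}\,J_e',\qquad Y_e=J_e-\wt J_e.
\]
Then $\|\wt J_e-J_e'\|_{L^2}=\big|\|J_e\|_{L^2}-\|J_e'\|_{L^2}\big|\le\|J_e-J_e'\|_{L^2}\le\sqrt{\delta_e}$. In particular the rescaling factors tend to $1$ uniformly. So for large $N$, the family $\wt J$ is a bounded disorder, and the $Y_e$ are independent with
\begin{equation}\label{eq:Y}
\E Y_e=0,\qquad\E Y_e^2\le4\delta_e,\qquad|Y_e|\le3|J_e|+2.
\end{equation}
By \eqref{eq:contract}, for all $\beta\in[0,\infty]$,
\begin{equation}\label{eq:remainder}
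|F_\beta(J)-F_\beta(\wt J)|\le\sqrt N\sum_{p=1}^P\gamma_p\|Y^{(p)}\|_\op.
\end{equation}

\begin{corollary}\label{cor:trunc}
If $J$ satisfies $(C,\eps)$-moment bounds, then for all $\beta\in[0,\infty]$,
\[
\E|F_\beta(J)-F_\beta(\wt J)|\ll N^{1-\eps/(120P)}(\log N)^{2P}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:Y}, we have $\E Y_e^2\ll M^{-\eps}=N^{-\eps/60}$ and $\E|Y_e|^{2p+\eps}\ll1$ for $e\in\cE_p$. Take $K=N^{p/(2p+\eps)}$, so that
\[
\sum_{e\in\cE_p}\E\big[Y_e^2\one_{|Y_e|>K}\big]\ll N^pK^{2-2p-\eps}=K^2\le N^{1-\eps/(3P)}.
\]
Now apply Lemma~\ref{lem:norm} to each term of \eqref{eq:remainder}.
\end{proof}

\section{Decomposition of the sphere into cells}\label{sec:cells}

In this section and the next, $J$ is a bounded disorder and $0<\beta<\infty$. On $\cB_N$ we have the crude bound $\|\nabla H\|_2\le\sum_pp\gamma_p\|J^{(p)}\|_2\ll MN^{P/2}$. Hence
\begin{equation}\label{eq:lip}
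|H(\sigma)-H(\sigma')|\ll M\qquad\text{if }\sigma,\sigma'\in\cB_N\text{ and }\|\sigma-\sigma'\|_2\le N^{1/2-P}.
\end{equation}

Fix a partition of $[N]$ into \emph{blocks} $B$ with $k\le|B|\le2k$, and write $\sigma_B$ for the restriction of $\sigma$ to $B$. To each $\sigma\in\cS_N$ we attach three objects:
\begin{itemize}
\item the union $S$ of the blocks with $\|\sigma_B\|_2>k$;
\item the vector $w\in\R^S$ obtained by rounding each coordinate of $\sigma_S$ toward zero to a multiple of $N^{-P}$;
\item the vector $v=\sigma_{S^c}\in\R^{S^c}$.
\end{itemize}
We extend $w$ and $v$ by zeros to vectors in $\R^N$. By construction,
\begin{equation}\label{eq:wv}
w+v\in\cB_N,\qquad\|v\|_\infty\le k,\qquad\|\sigma-(w+v)\|_2\le N^{1/2-P}.
\end{equation}
The pair $\ell=(S,w)$ is the \emph{label} of $\sigma$, and the points with a given label form a \emph{cell}. Let $\pi_\ell$ be the $\mu_N$-measure of this cell, and let $\cL=\{\ell:\pi_\ell>0\}$. For $\ell\in\cL$, let $\nu_\ell$ be the law of $v$ when $\sigma\sim\mu_N$ is conditioned to have label $\ell$. The free energy of the cell is
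\[
F_{\beta,\ell}(J)=\cF_\beta\big(H(w+\cdot\,);\nu_\ell\big).
\]

\begin{lemma}\label{lem:cells}
The decomposition has the following properties.
\begin{enumerate}[(a)]
\item $\log|\cL|\ll(N/k)\log N$.
\item For $\ell=(S,w)\in\cL$, the measure $\nu_\ell$ is invariant under the group $\Gamma_S=\prod_{B\subseteq S^c}\mathrm O(\R^B)$, which acts by a separate orthogonal map on each block outside $S$.
\item $F_\beta(J)=\beta^{-1}\log\sum_{\ell\in\cL}\pi_\ell\exp(\beta F_{\beta,\ell}(J))+O(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $2^{N/k}$ unions of blocks. The set $S$ contains at most $N/k^2$ blocks, so $|S|\le2N/k$, and each coordinate of $w$ takes at most $3N^{P+1}$ values. This gives (a). The group $\Gamma_S$ preserves $\mu_N$, fixes $\sigma_S$, and preserves the norm of every block. It therefore preserves the cell, which gives (b). For (c), replace $H(\sigma)$ by $H(w+v)$ in the definition of $F_\beta(J)$. By \eqref{eq:wv}, \eqref{eq:lip} and \eqref{eq:contract}, the error is $O(M)$.
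\end{proof}

\section{Universality on each cell}\label{sec:cell}

The next lemma is the core of the proof. Its first step is the usual Lindeberg exchange \cite{Cha05}, with third moments counted as in \cite[Lemma 4.2]{SS24}. Its second step uses the block symmetry.

\begin{lemma}\label{lem:cell}
For each $0<\beta\le\sqrt k$ and $\ell\in\cL$ there is a number $f_{\beta,\ell}$ such that every bounded disorder $J$ satisfies
\[
|\E F_{\beta,\ell}(J)-f_{\beta,\ell}|\ll MN/\sqrt k.
\]
\end{lemma}

\begin{proof}
Write $\ell=(S,w)$. Sort the multisets $e$ according to whether they have zero, one, or at least two elements outside $S$, counted with multiplicity. Let $\cE'$ be the last class. For $v\in\R^{S^c}$ this gives
\[
H(w+v)=H(w)+\la z,v\ra+Q_J(v),\qquad Q_J(v)=\sum_{e\in\cE'}J_ea_e(w+v).
\]
The variable $H(w)$, the coordinates $z_i$ for $i\notin S$, and the polynomial $Q_J$ are linear in disjoint sets of entries of $J$. So they are centered and independent. By \eqref{eq:cov},
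\[
\E[H(w+v)H(w+v')]=N\xi\big(\|w\|_2^2/N+\la v,v'\ra/N\big).
\]
Comparing terms of equal degree in $v$ shows that $\E[Q_J(v)Q_J(v')]$ is a function of $\la v,v'\ra$, and that every $z_i$ has the same variance $\tau^2:=\xi'(\|w\|_2^2/N)\le\xi'(1)$. Let $G$ be a Gaussian disorder independent of $J$, and define
\[
\Phi(y)=\E\,\cF_\beta\big(\la y,\cdot\ra+Q_G;\nu_\ell\big)\quad\text{for }y\in\R^{S^c},
\qquad f_{\beta,\ell}=\Phi(\tau,\dots,\tau).
\]
This number does not depend on the law of $J$.

\medskip\noindent\emph{Step 1: replacing $Q_J$ by $Q_G$.}
Let $A_e$ be the maximum of $|a_e(w+v)|$ over the support of $\nu_\ell$. For any bounded $h$, the third derivative of $x\mapsto\cF_\beta(h+xa_e(w+\cdot\,);\nu_\ell)$ is $\beta^2$ times the third central moment of $a_e(w+\cdot\,)$ under the corresponding Gibbs measure. It is thus at most $8\beta^2A_e^3$ in absolute value. Replace $J_e$ by $G_e$ for $e\in\cE'$, one entry at a time. The first two moments agree and $\E|J_e|^3+\E|G_e|^3\ll M$. By Taylor's theorem at $x=0$, each replacement changes the expected free energy by $O(\beta^2MA_e^3)$.

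Put $b_i=|w_i|$ for $i\in S$ and $b_i=k$ for $i\notin S$. By \eqref{eq:wv}, we have $A_e\ll N^{-(p-1)/2}b_{i_1}\cdots b_{i_p}$ for $e=\{i_1,\dots,i_p\}$. Also $\sum_ib_i^3\le\|w\|_2^3+Nk^3\le2N^{3/2}$. Every $e\in\cE'$ has an ordering whose first two elements lie outside $S$, so
\[
\sum_{e\in\cE'}A_e^3\ll\sum_{p=2}^PN^{-3(p-1)/2}(Nk^3)^2(N^{3/2})^{p-2}\ll k^6\sqrt N.
\]
Using $\E H(w)=0$, $\beta^2\le k$ and $k^{15}\le N$, we obtain
\[
|\E F_{\beta,\ell}(J)-\E\Phi(z)|\ll Mk^7\sqrt N\le MN/\sqrt k.
\]

\medskip\noindent\emph{Step 2: replacing $z$ by a constant vector.}
Let $T\in\Gamma_S$. The centered Gaussian processes $Q_G\circ T$ and $Q_G$ have the same covariance, hence the same law. Since $T$ preserves $\nu_\ell$ by Lemma~\ref{lem:cells}(b), a change of variables gives $\Phi(Ty)=\Phi(y)$. Moreover $\Phi$ is $\sqrt N$-Lipschitz by \eqref{eq:contract}. Rotating each $z_B$ to a nonnegative multiple of the all-ones vector, we get
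\begin{equation}\label{eq:blocks}
|\Phi(z)-f_{\beta,\ell}|^2\le N\sum_{B\subseteq S^c}\big(\|z_B\|_2-\tau\sqrt{|B|}\big)^2.
\end{equation}
If $\tau=0$ then $z=0$ and we are done. Otherwise, write $z_i=\sum_e\alpha_eJ_e$. Then $\sum_e\alpha_e^2\le P!\,\tau^2$ and $\E J_e^4\ll M^2$, so $\E z_i^4\le3\tau^4+\sum_e\alpha_e^4\,\E J_e^4\ll M^2\tau^4$. Since the $z_i$ are independent,
\[
\E\big(\|z_B\|_2-\tau\sqrt{|B|}\big)^2
\le\frac{\E\big(\|z_B\|_2^2-\tau^2|B|\big)^2}{\tau^2|B|}
\le\frac{\sum_{i\in B}\E z_i^4}{\tau^2|B|}\ll M^2.
\]
There are at most $N/k$ blocks, so \eqref{eq:blocks} gives $\E|\Phi(z)-f_{\beta,\ell}|\ll MN/\sqrt k$.
\end{proof}

\section{Completing the proof}\label{sec:finish}

We now reassemble the cells. Large $\beta$ is handled by restricting to a small cap around a maximizer, as in \cite[Lemma 6.4]{SS24}.

\begin{proposition}\label{prop:bounded}
For each $\beta\in[0,\infty]$ there is a number $f_\beta$ such that every bounded disorder $J$ satisfies
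\[
\E|F_\beta(J)-f_\beta|\ll\frac{MN\log N}{\sqrt k}\ll N^{59/60}\log N.
\]
\end{proposition}

\begin{proof}
For $\beta=0$ take $f_0=0$, since $\E[F_0(J)^2]\le N\xi(1)$ by \eqref{eq:cov}.

For $0<\beta\le\sqrt k$ take $f_\beta=\beta^{-1}\log\sum_\ell\pi_\ell\exp(\beta f_{\beta,\ell})$. Lemma~\ref{lem:cells}(c), \eqref{eq:contract} and Lemma~\ref{lem:cell} give
\[
|F_\beta(J)-f_\beta|\le\max_{\ell\in\cL}|F_{\beta,\ell}(J)-\E F_{\beta,\ell}(J)|+O(MN/\sqrt k).
\]
The tail bound \eqref{eq:conc} applies to each $F_{\beta,\ell}(J)$, because $w+v\in\cB_N$. By a union bound and Lemma~\ref{lem:cells}(a), the maximum has expectation
\[
O\Big(M\sqrt{N\log(2|\cL|)}\Big)=O\Big(MN\sqrt{(\log N)/k}\Big).
\]

For $\sqrt k<\beta\le\infty$ take $f_\beta=f_{\sqrt k}$. By the usual volume bound, $(3N^P)^N$ caps of Euclidean radius $N^{1/2-P}$ suffice to cover $\cS_N$. All such caps have the same measure, which is therefore at least $(3N^P)^{-N}$. Restricting the integral to the cap around a maximizer of $H$ and using \eqref{eq:lip}, we find
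\[
\GS(J)-O(M)-\frac{N\log(3N^P)}{\sqrt k}\le F_{\sqrt k}(J)\le F_\beta(J)\le\GS(J).
\]
So the claim follows from the case $\beta=\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:trunc}, together with Proposition~\ref{prop:bounded} applied to $\wt J$, gives
\[
\E|F_\beta(J)-f_\beta|\ll N^{1-\eps/(120P)}(\log N)^{2P}
\]
uniformly in $\beta\in[0,\infty]$. The Gaussian disorder satisfies $(C',\eps)$-moment bounds with $C'$ depending only on $P$, so the same bound holds for $|\E F_\beta(G)-f_\beta|$. For large $N$ the sum of the two bounds is at most $N^{1-\eps/(200P)}$.
\end{proof}

\begin{remark}
For $\beta\le\sqrt k$, we used only that $\mu_N$ is a probability measure on $\cB_N$ invariant under $\prod_B\mathrm O(\R^B)$. In this range of $\beta$, Theorem~\ref{thm:main} therefore holds with $\mu_N$ replaced by any such measure.
\end{remark}

\section{Extension to the moment threshold}\label{sec:iid}

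For Theorem~\ref{thm:iid} we can no longer lose logarithms on the largest entries. As in \cite[Lemma 2.5]{SS24}, we use that these entries rarely share an index.

\subsection{Sufficiency of the moment conditions}

\begin{proof}[Proof of the convergence statements in Theorem~\ref{thm:iid}]
Define $\wt J$ and $Y$ as in Section~\ref{sec:trunc}. By Section~\ref{sec:finish}, both $\E F_\beta(\wt J)$ and $\E F_\beta(G)$ equal $f_\beta+o(N)$. By \eqref{eq:conc} and Borel--Cantelli, $F_\beta(\wt J)=\E F_\beta(\wt J)+o(N)$ almost surely. In view of \eqref{eq:remainder}, it remains to show that $\|Y^{(p)}\|_\op=o(\sqrt N)$, almost surely in case (a) and in probability in case (b).

For $p=1$, the definition of $Y$ gives $|Y_i|\le|J_i|\one_{|J_i|>M}+o(1)(1+|J_i|)$ with a deterministic $o(1)$. By the strong law of large numbers, $\limsup_N\|Y^{(1)}\|_2^2/N\le\E[J_1^2\one_{|J_1|>t}]$ almost surely for each fixed $t$. Now let $t\to\infty$.

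Let $p\ge2$. In both cases $\bbP[|J_e|>t]\ll t^{-2p}$ for $e\in\cE_p$. So \eqref{eq:Y} gives $\bbP[|Y_e|>t]\ll t^{-2p}$ and $\E Y_e^2\ll M^{-2}$. Set $K=N^{1/2-1/(8P)}$, so that $K^{-2p}\le N^{1/4-p}$, and write
\[
Y^{(p)}=V+U-\E U,\qquad U_e=Y_e\one_{|Y_e|>K}.
\]
The entries of $V$ are centered, bounded by $2K$, and have variance $O(M^{-2})$. Lemma~\ref{lem:norm} with threshold $2K$ gives $\E\|V\|_\op=o(\sqrt N)$. By Theorem~\ref{thm:tal} with $t=\log N$ and Borel--Cantelli, $\|V\|_\op=o(\sqrt N)$ almost surely. Also $\|\E U\|_\op\le\|\E U\|_2\ll N^{p/2}K^{1-2p}=o(1)$.

The probability that some index belongs to four distinct $e$ with $U_e\ne0$ is
\[
O\big(N(N^{p-1}K^{-2p})^4\big)=O(N^{-2}).
\]
So almost surely there is no such index for large $N$. For unit vectors we have $|x^1_{i_1}\cdots x^p_{i_p}|\le\frac12\big((x^1_{i_1})^2+(x^2_{i_2})^2\big)$. Summing over the nonzero entries of $U$ then gives
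\[
\|U\|_\op\le3\cdot p!\max_e|U_e|\ll1+\max_{e\in\cE_p}|J_e|.
\]
Finally, a union bound gives $\bbP[\max_{e\in\cE_p}|J_e|\ge\eta\sqrt N]\le N^p\rho_p(|x|\ge\eta\sqrt N)$ for every $\eta>0$. In case (b) this tends to zero. In case (a) it is summable along $N=2^j$. Since the maximum is nondecreasing in $N$, it is then $o(\sqrt N)$ almost surely.
\end{proof}

\subsection{Necessity of the moment conditions}

Following \cite{BY88,SS24}, we evaluate $H$ at a vector supported on the indices of one large entry.

\begin{proof}[Proof of the converse statements in Theorem~\ref{thm:iid}]
Fix $p$ with $\gamma_p>0$ for which the relevant hypothesis fails. Let $W_N$ be the largest $|J_e|$ among the $e\in\cE_p$ with $p$ distinct elements. Choose $\sigma\in\cS_N$ supported on a maximizing $e$, with coordinates $\pm\sqrt{N/p}$ and $J_ea_e(\sigma)\ge0$. The entries of $J^{(p)}$ with distinct indices contribute exactly $\kappa\sqrt NW_N$ to $H(\sigma)$, where $\kappa=\gamma_p\,p!\,p^{-p/2}$. Conditionally on these entries, the rest of $H(\sigma)$ is centered with variance at most $N\xi(1)$. By Chebyshev's inequality,
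\begin{equation}\label{eq:spike}
\bbP\big[\GS(J)<\kappa\sqrt NW_N-N\big]\le\xi(1)/N.
\end{equation}
Fix $A>0$ and let $q(t)=\bbP[|J_{\{1,\dots,p\}}|\ge t]$.

If $\rho_p$ has infinite $2p$-th moment, then $\sum_j2^{jp}q(A2^{j/2})=\infty$. Consider the event that $|J_e|\ge A2^{j/2}$ for some set $e$ of $p$ distinct integers in $(2^{j-1},2^j]$. These events are independent as $j$ varies, and the $j$-th has probability at least $\frac12\min\{1,\binom{2^{j-1}}pq(A2^{j/2})\}$. So almost surely infinitely many of them occur. Since \eqref{eq:spike} is summable along $N=2^j$, we get $\limsup_N\GS(J)/N\ge\kappa A-1$ almost surely.

If the hypothesis of (b) fails, there are $t_n\to\infty$ with $\inf_nt_n^{2p}q(t_n)>0$. Along $N=\lfloor(t_n/A)^2\rfloor$, the quantity $\binom Npq(A\sqrt N)$ stays bounded away from zero, and hence so does $\bbP[W_N\ge A\sqrt N]$. By \eqref{eq:spike}, $\limsup_N\bbP[\GS(J)\ge(\kappa A-1)N]>0$. As $A$ was arbitrary, both statements follow.
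\end{proof}

\end{document}
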